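\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ssigma}{{\boldsymbol{\Sigma}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\op}{\operatorname}
\newcommand{\ab}[1][g]{\calA_{#1}}
\newcommand{\Asigma}[1][g]{\calA_{#1}^{\ssigma}}
\newcommand{\Perf}[1][g]{\calA_{#1}^{\op{Perf}}}
\newcommand{\Matr}[1][g]{\calA_{#1}^{\op{Matr}}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\Th}{\op{Th}}
\newcommand{\Conf}{\op{Conf}}
\newcommand{\rank}{\op{rank}}
\newcommand{\pu}{\bullet}
\newcommand{\bH}{\bar H}
\theoremstyle{plain}
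\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Stable homology of toroidal compactifications]{Algebra structure and integral stable homology of (partial) toroidal compactifications of the moduli space of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Grushevsky, Hulek and Tommasi showed that, for a small additive collection of fans, the stable rational homology of the toroidal compactifications of $\ab$ near the top degree has the Betti numbers of a polynomial algebra. They suggested that it carries an algebra structure. We construct such a structure for every additive collection, small or not. It is a Hopf algebra, its product extends the cap product, and it is freely generated (topologically, if it is not of finite type) by the odd Hodge classes and explicit boundary classes. For simplicial collections we also determine the stable homology with integer coefficients. In particular, the limit of the matroidal partial compactifications has the homotopy type of the product of $B\Sp(\ZZ)^+$ with the free infinite loop space on a wedge of Thom spaces, one for each connected simple regular matroid.
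\end{abstract}
\maketitle

\section*{Introduction}

Let $\ab$ be the moduli stack of complex principally polarized abelian varieties of dimension $g$, with Hodge bundle $\EE$. By Borel \cite{Bo}, its rational cohomology in a fixed degree agrees for large $g$ with
$$
R=\QQ[\lambda_1,\lambda_3,\dots],\qquad \lambda_i=c_i(\EE).
$$
Charney and Lee \cite{ChLe} proved an analogue for the Satake compactification. For toroidal compactifications, Grushevsky, Hulek and Tommasi \cite{GHT1} found stability in Borel--Moore homology near the top degree. We grade this homology by codegree, and write $\bH^k(X):=\bH_{2\dim X-k}(X,\QQ)$.

An admissible collection of fans $\ssigma=\{\Sigma_g\}$ defines partial toroidal compactifications $\Asigma$. It is \emph{additive} if it is closed under direct sums of cones. The perfect cone, second Voronoi, central cone and matroidal collections are all additive. Taking the product with an elliptic curve gives Gysin maps, and as in \cite{GHT2} the stable homology is the inverse limit
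$$
\bH^k(\Asigma[\infty]):=\varprojlim_g\bH^k(\Asigma).
$$
For additive $\ssigma$, the maps $\Asigma\times\Asigma[h]\to\Asigma[g+h]$ give it a coproduct.

For a cone $\sigma$, let $V_\sigma$ be its $\QQ$-span and $G_\sigma$ the image of its stabilizer in $\GL(V_\sigma)$. Put $I_\sigma:=(\Sym^\pu V_\sigma^\vee)^{G_\sigma}$, with $V_\sigma^\vee$ in degree $2$, and
$$
V^\ssigma:=\bigoplus_{[\sigma]\text{ irreducible}}I_\sigma[-2\dim\sigma].
$$
The sum is over the orbits of nonzero cones that are not direct sums, and the shift raises degrees by $2\dim\sigma$. The collection is \emph{small} if $\dim\sigma\ge\frac12\rank\sigma+1$ whenever $\rank\sigma\ge2$. The main result of Grushevsky, Hulek and Tommasi in \cite[Theorem~2]{GHT2} is that for small additive $\ssigma$ there is an isomorphism of graded $R$-modules
$$
\bH^\pu(\Asigma[\infty])\cong R\otimes\Sym^\pu(V^\ssigma).
$$
(They use $V_\sigma$, which is isomorphic to $V_\sigma^\vee$ as a representation.) Their proof compares dimensions. They point out that it gives no geometric generators, and that for singular spaces such as the perfect cone compactification $\Perf$ the left side has no evident product. They suggest that a product should exist.

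Our first theorem supplies the product and the generators, and removes the smallness hypothesis. Let $V^\ssigma_{\le n}$ be the quotient of $V^\ssigma$ given by the cones of rank at most $n$, and let $\widehat{\Sym}{}^\pu(V^\ssigma)$ be the degreewise inverse limit of the algebras $\Sym^\pu(V^\ssigma_{\le n})$. The target of the coproduct is completed in the same way. If there are finitely many orbits of cones in each dimension, for instance if $\ssigma$ is small, completion changes nothing.

\begin{thm}\label{thm:algebra}
Let $\ssigma$ be any additive collection. There is a canonical graded linear map $\kappa:V^\ssigma\to\bH^\pu(\Asigma[\infty])$, sending $I_\sigma$ to classes supported on the closure of the stratum of $\sigma$. There is a commutative and associative graded product on $\bH^\pu(\Asigma[\infty])$, whose unit $1$ is the fundamental class, with the following properties.
\begin{itemize}
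\item[(i)] It extends the cap product: $a\cap c=(a\cap1)\cdot c$ for all $c$ and all $a\in\varprojlim_g H^\pu(\Asigma,\QQ)$.
\item[(ii)] Restriction to the union of the strata of simplicial cones carries it to the cup product.
\item[(iii)] The coproduct is a ring homomorphism, and the image of $\kappa$ consists of primitive elements.
\item[(iv)] The map $\kappa$ induces an isomorphism of $R$-algebras
$$
R\otimes\widehat{\Sym}{}^\pu(V^\ssigma)\xrightarrow{\ \sim\ }\bH^\pu(\Asigma[\infty]).
$$
\end{itemize}
\end{thm}

For non-simplicial collections the construction of the product involves a choice of linear complements, and we do not claim that it is unique. The product on the dual side involves no choice.

\begin{cor}\label{cor:dual}
Let $\ssigma$ be any additive collection. With the product dual to the coproduct, $\varinjlim_g H_c^{g(g+1)-\pu}(\Asigma,\QQ)$ is a polynomial algebra. It has one generator in each codegree $4i+2$, and $\dim V^\ssigma_k$ further generators in codegree $k$. The groups $\bH^k(\Asigma)$ stabilize for every $k$ if and only if $\ssigma$ has finitely many orbits of cones in each dimension.
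\end{cor}

Our second theorem lifts the formula of \cite{GHT2} to the integers when all cones are simplicial. In this case we regard $\Asigma$ as a smooth orbifold (see Section~\ref{sec:setup}). We identify orbifolds with their classifying spaces, and let $\Asigma[\infty]$ be the mapping telescope of the stabilization maps. Let $\sigma(1)$ be the set of rays of $\sigma$, and $\Aut(\sigma)$ its finite automorphism group in $\GL(\rank\sigma,\ZZ)$. The group $(\CC^*)^{\sigma(1)}\rtimes\Aut(\sigma)$ acts on $\CC^{\sigma(1)}$. Let $\Th_\sigma$ be the Thom space of the associated bundle over the classifying space of this group. We write $Q=\Omega^\infty\Sigma^\infty$.

\begin{thm}\label{thm:homotopy}
For any simplicial additive collection $\ssigma$ there is a map
$$
\Asigma[\infty]\longrightarrow B\Sp(\ZZ)^+\times Q\Big(\bigvee_{[\sigma]\text{ irreducible}}\Th_\sigma\Big)
$$
inducing an isomorphism on integral homology. It is a weak homotopy equivalence if $\ssigma$ contains the cone of rank one. If $\rank\sigma\le4\dim\sigma$ for all cones, in particular if $\ssigma$ is small, then $H_k(\Asigma,\ZZ)\to H_k(\Asigma[\infty],\ZZ)$ is an isomorphism for $g\ge2k+5$.
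\end{thm}

For connected $T$, the rational homology of $Q(T)$ is the free graded-commutative algebra on $\widetilde H_\pu(T,\QQ)$, and $\widetilde H^\pu(\Th_\sigma,\QQ)=I_\sigma[-2\dim\sigma]$. So tensoring with $\QQ$ gives back the formula of \cite{GHT2} for these collections.

\begin{cor}\label{cor:matr}
For the stacks $\Matr$ there is a weak equivalence
$$
\Matr[\infty]\simeq B\Sp(\ZZ)^+\times Q\Big(\bigvee_M\Th_{\sigma_M}\Big),
$$
where $M$ runs over the isomorphism classes of nonempty connected simple regular matroids. The right side computes $H_k(\Matr,\ZZ)$ for $g\ge2k+5$.
\end{cor}

For singular stacks our results are rational only. In Section~\ref{sec:examples} we show that the decomposition by strata, on which both theorems rest, can fail for them over $\ZZ$.

The introduction of \cite{GHT1} reports work in progress of Giansiracusa and Sankaran on stability for $\Matr$ with $\ZZ[1/2]$-coefficients, without a computation of the limit. Chen and Looijenga \cite{ChLo} describe homotopy types of toroidal compactifications by nerves of categories. The second component of the map in Theorem~\ref{thm:homotopy} is a Pontryagin--Thom map. Ebert and Giansiracusa \cite{EG} used such maps for the boundary divisors of $\overline{\mathcal M}_{g,n}$, and proved surjectivity on homology in a range. They also report an announcement by Eliashberg and Galatius of the stable homotopy type for irreducible stable curves. We use the configuration space form of the construction, due to Koschorke and Sanderson \cite{KS}, and variants of the Euler class argument of Atiyah and Bott \cite{AB}.

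\subsection*{The structure of the paper}
Section~\ref{sec:setup} fixes notation and recalls the local structure of toroidal compactifications. Section~\ref{sec:strata} computes the integral stable homology of a stratum. In Section~\ref{sec:algebra} we prove Theorem~\ref{thm:algebra}, by finding a subalgebra of the stable cohomology of a resolution which pushes forward isomorphically. Theorem~\ref{thm:homotopy} is proved in Section~\ref{sec:homotopy}, and Section~\ref{sec:examples} contains examples.

\section{Additive collections and their strata}\label{sec:setup}

For a lattice $U$, let $S(U)\subset U\otimes U$ be the lattice of symmetric tensors.

\begin{df}
An \emph{admissible collection} $\ssigma$ consists of fans $\Sigma_g$ of rational polyhedral cones of positive semidefinite elements of $S(\ZZ^g)_\RR$. Each $\Sigma_g$ is required to be $\GL(g,\ZZ)$-invariant with finitely many orbits, and for $h\le g$ the fan $\Sigma_h$ must consist of the cones of $\Sigma_g$ contained in $S(\ZZ^h)_\RR$. The collection is \emph{additive} if $\sigma\oplus\tau\in\Sigma_{g+h}$ for all $\sigma\in\Sigma_g$ and $\tau\in\Sigma_h$.
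\end{df}

We impose no condition on the support of the fans, so that partial compactifications are included. For a cone $\sigma$, let $U_\sigma$ be the smallest primitive sublattice with $\sigma\subset S(U_\sigma)_\RR$. Then $\rank\sigma:=\rank U_\sigma$, and $\Aut(\sigma)$ is the stabilizer of $\sigma$ in $\GL(U_\sigma)$. Orbits of cones are the same as isomorphism classes of pairs $(U_\sigma,\sigma)$. We write $q_\rho\in S(U_\sigma)$ for the primitive generator of a ray $\rho$, and put $b_\sigma:=\sum_{\rho\in\sigma(1)}q_\rho$. A nonzero cone is \emph{irreducible} if it is not a direct sum of two nonzero cones with respect to a decomposition of the lattice $U_\sigma$. The next lemma is essentially in \cite[\S2]{GHT2}.

\begin{lm}\label{lm:dec}
Every cone $\sigma$ is the direct sum of a unique set of irreducible faces, its \emph{summands}. Every irreducible face of $\sigma$ lies in one summand. If $\sigma\cong\bigoplus\sigma_i^{\oplus m_i}$ with the $\sigma_i$ irreducible and pairwise non-isomorphic, then $\Aut(\sigma)=\prod\Aut(\sigma_i)\wr S_{m_i}$.
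\end{lm}
\begin{proof}
Suppose $U_\sigma=\bigoplus U_i=\bigoplus U'_j$ both decompose $\sigma$. For each ray $\rho$, the lattice $U_\rho$ lies in some $U_i\cap U'_j$, and the $U_\rho$ span $U_\sigma\otimes\QQ$. Hence the two families of projectors commute, and $U_\sigma=\bigoplus(U_i\cap U'_j)$ is a common refinement. This gives uniqueness and the formula for $\Aut(\sigma)$. Finally, a face of a direct sum is a direct sum of faces.
\end{proof}

For additive $\ssigma$, orbits of cones thus correspond bijectively to finite multisets of orbits of irreducible cones. Taking invariants under the wreath products gives an isomorphism of graded vector spaces
\begin{equation}\label{eq:count}
\bigoplus_{[\sigma]}I_\sigma[-2\dim\sigma]\cong\Sym^\pu(V^\ssigma).
\end{equation}

From now on we abbreviate $X_g:=\Asigma$. We recall its structure; see \cite{AMRT,FC}, \cite[\S\S7--8]{GHT1}, and \cite{Pi} for fans that are not complete. There is one stratum $\beta_g(\sigma)$, of codimension $\dim\sigma$, for each orbit of cones of rank $r\le g$. View $U=U_\sigma$ as a primitive isotropic sublattice of the symplectic lattice $\Lambda_g=\ZZ^{2g}$, and let $\Sp(\Lambda_g)_U$ be its pointwise stabilizer. Let $\calT_g$ be the orbifold quotient by this group of the contractible space
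$$
\HH_{g-r}\times\CC^{r(g-r)}\times S(U)_\CC\ \supset\ \HH_g.
$$
It is a principal $S(U)\otimes\CC^*$-bundle over the $r$-fold fiber product of the universal family over $\ab[g-r]$.

Put $N_\sigma=V_\sigma\cap S(U)$ and $T_\sigma=N_\sigma\otimes\CC^*$. Let $Z_\sigma$ be the affine toric variety of $(\sigma,N_\sigma)$. The group $\Gamma_\sigma:=T_\sigma\rtimes\Aut(\sigma)$ acts on $\calT_g$ and on $Z_\sigma$, and $H^\pu(B\Gamma_\sigma,\QQ)=I_\sigma$. The stratum is the zero section of a bundle with fiber $Z_\sigma$,
\begin{equation}\label{eq:local}
\beta_g(\sigma)=[\calT_g/\Gamma_\sigma]\ \subset\ [(\calT_g\times Z_\sigma)/\Gamma_\sigma],
\end{equation}
and a neighborhood of it in $X_g$ is isomorphic to a neighborhood of this zero section. We write $\nu_\sigma:\beta_g(\sigma)\to B\Gamma_\sigma$ for the classifying map.

If $\ssigma$ is simplicial, we replace each $N_\sigma$ by the sublattice generated by the $q_\rho$. These sublattices are compatible with faces and direct sums. Then $Z_\sigma=\CC^{\sigma(1)}$, and $X_g$ is a smooth orbifold with normal crossing boundary. This does not change the coarse space or the rational homology. If all cones are basic, it does not change the stack either.

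For additive $\ssigma$, the product map $X_g\times X_h\to X_{g+h}$ sends $\beta_g(\sigma)\times\beta_h(\tau)$ to $\beta_{g+h}(\sigma\oplus\tau)$. It is transverse: in charts it is the product of the isomorphism $Z_\sigma\times Z_\tau\cong Z_{\sigma\oplus\tau}$ with an embedding of manifolds (compare \cite[\S4]{GHT2}). The same holds for the stabilization map $X_g\to X_{g+1}$, which in \eqref{eq:local} is induced by a $\Gamma_\sigma$-equivariant map $\calT_g\to\calT_{g+1}$. These maps therefore induce Gysin maps on $\bH^k$. The Gysin maps commute with the long exact sequences of the stratification, and with proper push-forward in transverse cartesian squares.

\section{Stable homology of the strata}\label{sec:strata}

In this section homology has integer coefficients. Put $\Lambda=\bigcup\Lambda_g$, $G=\bigcup\Sp(\Lambda_g)$ and $K:=BG^+=B\Sp(\ZZ)^+$. Results of the following type occur in the study of twisted stable homology (compare \cite{DV}), and the rank one case follows from \cite{SW}. We give a direct proof. The use of Gram matrices in it is as in \cite{SS}.

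\begin{lm}\label{lm:stab}
For every primitive sublattice $W\subset\Lambda$ of finite rank, the inclusion of the pointwise stabilizer $G_W\subset G$ is a homology isomorphism.
\end{lm}
\begin{proof}
We first show that $w_1$ and $w_2$ lie in one $G_W$-orbit if both sums $W\oplus\ZZ w_i$ are direct and primitive, and $w_2-w_1\perp W$. For orthogonal $a,b$, the map $E_{a,b}(x)=x+\langle x,a\rangle b+\langle x,b\rangle a$ lies in $G$. Choose $\Lambda_N$ containing $W,w_1,w_2$, and $e,f\perp\Lambda_N$ with $\langle e,f\rangle=1$. By primitivity there are $u_i\in\Lambda_N\cap W^\perp$ with $\langle w_i,u_i\rangle=1$. Then $E_{u_i,e}$ sends $w_i$ to $w_i+e$. Next, $E_{w_2-w_1,f}$ sends $w_1+e$ to $w_2+e+cf$ for some $c\in\ZZ$. Finally $x\mapsto x-c\langle x,f\rangle f$ sends this to $w_2+e$. All these maps fix $W$.

The lemma holds for $W=\Lambda_N$. Indeed, $G_W\subset G$ is then the shift endomorphism of $G$, whose restriction to each $\Sp(\Lambda_g)$ is conjugate to the inclusion.

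Now assume the lemma for all $W$ in degrees below $d$. It suffices to show that $H_d(G_{W\oplus\ZZ w})\to H_d(G_W)$ is onto whenever $W\oplus\ZZ w$ is primitive. For then, if $\Lambda_N\supset W$, the first map in $H_d(G_{\Lambda_N})\to H_d(G_W)\to H_d(G)$ is onto and the composite is bijective.

Let $F_p$ be the set of sequences $(w_0,\dots,w_p)$ such that $w_i-w\perp W$ and $W\oplus\ZZ w_0\oplus\dots\oplus\ZZ w_p$ is primitive of rank $\rank W+p+1$. This semisimplicial set is acyclic: finitely many simplices lie, together with $W$ and $w$, in some $\Lambda_N$, and they can be coned off by prefixing $w+e$. Hence there is a spectral sequence
$$
E^1_{p,q}=H_q(G_W,\ZZ[F_p])\Longrightarrow H_{p+q}(G_W).
$$
By the first paragraph, applied one vector at a time, an orbit in $F_p$ is determined by the alternating matrix $(\langle w_i,w_j\rangle)$. Every integral alternating matrix occurs: one can prescribe the pairings of a new vector with a primitive sublattice, and then add a new basis vector to ensure primitivity. So $F_\pu/G_W$ is acyclic too, by bordering matrices with a zero row and column.

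For $q<d$, Shapiro's lemma and the inductive hypothesis show that the natural chain map $E^1_{\pu,q}\to H_q(G)\otimes\ZZ[F_\pu/G_W]$ is an isomorphism. Thus $E^2_{p,q}=0$ for $p>0$ and $q<d$. Therefore $E^1_{0,d}=H_d(G_{W\oplus\ZZ w})$ surjects onto $H_d(G_W)$.
\end{proof}

Relative homology below means the homology of the mapping cone of the stabilization map. Note that $\calT_\infty$ is a classifying space for $G_{U_\sigma}$.

\begin{prop}\label{prop:strata}
Let $\sigma$ be a cone of rank $r$.
\begin{itemize}
\item[(i)] $H_j(\beta_{g+1}(\sigma),\beta_g(\sigma))=0$ for $2j+3\le g-r$.
\item[(ii)] There is a map $p_\sigma:\beta_\infty(\sigma)\to K$ whose pull-back to $\calT_\infty$ is a homology equivalence. For any such map, $(p_\sigma,\nu_\sigma):\beta_\infty(\sigma)\to K\times B\Gamma_\sigma$ is a homology equivalence.
\end{itemize}
\end{prop}
\begin{proof}
(i) We use \cite[Theorem H]{RWW}, together with the fact that the symplectic unitary stable rank of $\ZZ$ is $2$ (see \cite[Remark 6.4]{MvdK}). It says that for a coefficient system $F$ of degree $q$, the map $H_p(\Sp(\Lambda_n),F_n)\to H_p(\Sp(\Lambda_{n+1}),F_{n+1})$ is onto for $2(p+q)+3\le n$ and bijective for $2(p+q)+5\le n$. Take $n=g-r$ and $F_n=\bigwedge^q(\Lambda_n^{\oplus r})$. The relative Serre spectral sequence gives the asserted vanishing for the $r$-fold fiber product of the universal family. Two more relative Serre spectral sequences carry it to the torus bundle $\calT_g$, and then to the homotopy quotient by $\Gamma_\sigma$.

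(ii) The maps $\beta_g(\sigma)\to\ab[g-r]\to K$ define $p_\sigma$. On $\calT_\infty$ it is induced by the projection $G_U\to\Sp(U^\perp/U)$. This is left inverse to the inclusion $G_{U\oplus U^\vee}\subset G_U$, where $U\oplus U^\vee\subset\Lambda$ is a hyperbolic sublattice. By Lemma~\ref{lm:stab} both are homology isomorphisms. For the last claim, $(p_\sigma,\nu_\sigma)$ is a map of fibrations over $B\Gamma_\sigma$ which is a homology equivalence on fibers.
\end{proof}

In particular, $H^\pu(\beta_g(\sigma),\QQ)$ agrees with the integral domain $R\otimes I_\sigma$ in any fixed range of degrees once $g$ is large. This is \cite[Theorem 8.1]{GHT1}.

\section{Primitive classes and the proof of Theorem~\ref{thm:algebra}}\label{sec:algebra}

In this section coefficients are rational and $\ssigma$ is additive. Put $C:=\bH^\pu(X_\infty)$. We start with the parity argument of \cite{GHT1}.

\begin{prop}\label{prop:parity}
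Suppose $\ssigma$ has finitely many orbits of cones in each dimension. Fix $k$ and let $g$ be large. Then $C^k\to\bH^k(X_g)$ is an isomorphism. If $X^\circ\subset X_g$ is an open union of strata containing $\beta_g(\sigma)$ as a closed subset, then
\begin{equation}\label{eq:ses}
0\to(R\otimes I_\sigma)^{k-2\dim\sigma}\to\bH^k(X^\circ)\to\bH^k(X^\circ\setminus\beta_g(\sigma))\to0
\end{equation}
is exact. The graded dimension of $C$ is that of $R\otimes\Sym^\pu(V^\ssigma)$.
\end{prop}
\begin{proof}
A stratum contributes $H^{j-2\dim\sigma}(\beta_g(\sigma))$ in codegree $j$. So only finitely many orbits contribute in codegrees $j\le k+1$. For large $g$ their contributions are stable, and vanish for odd $j$. Adding one stratum at a time, we see that $\bH^j(X^\circ)=0$ for odd $j\le k+1$, which gives \eqref{eq:ses}. The other claims follow from the five lemma and \eqref{eq:count}.
\end{proof}

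In this situation the product maps make $C$ a connected graded coalgebra. If $\ssigma$ is simplicial, then $C$ is stable cohomology, and the cup product makes it a commutative Hopf algebra.

We now define a simplicial subdivision $\ssigma'$ of $\ssigma$, by induction on the dimension of the cones. Simplicial cones are left unchanged. A reducible cone is given the product of the subdivisions of its summands. An irreducible non-simplicial cone $\sigma$ is subdivided by joining the ray through $b_\sigma$ to the subdivision of its boundary. By Lemma~\ref{lm:dec} these rules are compatible with faces, isomorphisms and direct sums. So $\ssigma'$ is an additive collection. Its irreducible cones are those whose relative interior lies in the relative interior of an irreducible cone of $\ssigma$; here one uses that $b_\sigma$ has full rank on $U_\sigma$.

Let $X'_g$ and $C'$ be the orbifolds and the stable cohomology of $\ssigma'$. The proper birational maps $\pi:X'_g\to X_g$ form transverse cartesian squares with the product and stabilization maps. So they induce a map $\pi_*:C'\to C$ which respects coproducts and fundamental classes.

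Let $\alpha$ be an irreducible cone of $\ssigma'$. Let $X'_g(\alpha)$ be the orbifold of pairs consisting of a point of $X'_g$ and a face, isomorphic to $\alpha$, of the cone at that point. Over a chart it is a disjoint union of coordinate subspaces. Thus it is smooth, and $i_\alpha:X'_g(\alpha)\to X'_g$ is a proper immersion. It carries a principal $\Gamma_\alpha$-bundle, given by an identification of the face with $\alpha$ and a nonzero normal vector to each corresponding boundary branch. Each $\varphi\in I_\alpha$ is a characteristic class of this bundle, and so gives a class $i_{\alpha*}\varphi\in H^\pu(X'_g)$.

By Lemma~\ref{lm:dec}, the pull-back of $X'_{g+h}(\alpha)$ under the product map is
$$
\big(X'_g(\alpha)\times X'_h\big)\sqcup\big(X'_g\times X'_h(\alpha)\big).
$$
The pull-back is transverse and compatible with the bundles. Hence the classes $i_{\alpha*}\varphi$ define a primitive element of $C'$.

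\begin{df}
Let $\sigma\in\ssigma$ be irreducible and $\varphi\in I_\sigma$. We put
$$
\kappa'(\varphi):=\sum_\alpha i_{\alpha*}\varphi\in C',\qquad\kappa(\varphi):=\pi_*\kappa'(\varphi)\in C.
$$
Here $\alpha$ runs over the $\Aut(\sigma)$-orbits of cones of $\ssigma'$ with $\alpha\subset\sigma$ and $\dim\alpha=\dim\sigma$. For these, $V_\alpha=V_\sigma$ and $\Aut(\alpha)\subset\Aut(\sigma)$, so $I_\sigma\subset I_\alpha$.
\end{df}

Call $\ssigma$ \emph{finitely generated} if it has finitely many orbits of irreducible cones. Then so is $\ssigma'$, and Proposition~\ref{prop:parity} applies to both. We assume this in the next two lemmas.

Let $P\subset C$ and $P'\subset C'$ be the spaces of primitive elements. Let $P_0\subset P'$ be spanned by the classes $\op{ch}_{2i+1}(\EE)$ of the extended Hodge bundle. The classes $\op{ch}_{2i}(\EE)$, $i>0$, vanish on $X'_g$, since they are computed by the Chern forms of the invariant metric \cite{Mu}. So the subring generated by the Hodge classes is $R=\Sym^\pu P_0$.

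\begin{lm}\label{lm:prim}
The map $(\pi_*,\kappa):P_0\oplus V^\ssigma\to P$ is an isomorphism. If $W\subset P'$ is any graded subspace which $\pi_*$ maps isomorphically onto $P$, then
$$
\Sym^\pu W\longrightarrow C'\xrightarrow{\ \pi_*\ }C
$$
is an isomorphism of coalgebras. In particular, $C'=\Sym^\pu P'$.
\end{lm}
\begin{proof}
Suppose $\pi_*\lambda+\sum_\sigma\kappa(\varphi_\sigma)=0$ with $\lambda\in P_0$. Restricting to $\ab$ gives $\lambda=0$. Suppose some $\varphi_\sigma$ is nonzero, and take such a $\sigma$ of least dimension. Let $X^\circ$ be the union of $\beta_g(\sigma)$ and all strata of smaller codimension. The other terms of the sum vanish on $X^\circ$. The term $\kappa(\varphi_\sigma)$ restricts to the image of $m\varphi_\sigma$ under the first map of \eqref{eq:ses}. Here $m>0$ is the sum of the degrees of the maps $[\calT_g/\Gamma_\alpha]\to[\calT_g/\Gamma_\sigma]$. This image is nonzero for large $g$, a contradiction. So $\pi_*$ is injective on $W_0:=P_0\oplus\kappa'(V^\ssigma)\cong P_0\oplus V^\ssigma$.

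For any graded $W\subset P'$, the composite in the statement is a map of connected coalgebras, and the primitive elements of $\Sym^\pu W$ are exactly $W$. Such a map is injective if it is injective on primitive elements, because an element of least degree in its kernel is primitive. For $W=W_0$ it is therefore injective, and hence bijective by the dimension count in Proposition~\ref{prop:parity}. It follows that $P=\pi_*W_0$. The same argument now applies to every $W$ as in the statement. For the last claim, replace $\ssigma$ by $\ssigma'$, which is its own subdivision.
\end{proof}

Each such $W$ defines a product on $C$. The next lemma lets us choose $W$ so that the product extends the cap product. For large $g$, the subspaces $\pi^*H^k(X_g)$ of $H^k(X'_g)=(C')^k$ decrease with $g$, so they are eventually constant. Let $A^k$ be their eventual value. Pull-back commutes with cup products and with the product maps, so $A=\bigoplus A^k$ is a Hopf subalgebra of $C'=\Sym^\pu P'$. It is connected and cocommutative. By the Milnor--Moore theorem \cite{MM} it is generated by $A\cap P'$.

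\begin{lm}\label{lm:inj}
The map $\pi_*$ is injective on $A$.
\end{lm}
\begin{proof}
Fix $k$, let $g$ be large, and let $a\in H^k(X_g)$ satisfy $\pi_*\pi^*a=a\cap[X_g]=0$. We must show that $\pi^*a=0$.

A class in $H^k(X'_g)$ is zero if it restricts to zero on each stratum $\beta_g(\alpha)$ with $2\dim\alpha\le k$. To see this, add one stratum at a time and use \eqref{eq:ses} for $\ssigma'$. The push-forward of $b\in R\otimes I_\alpha$ restricts on $\beta_g(\alpha)$ to $b$ times the Euler class of the normal bundle. This Euler class is the product of the coordinates on $V_\alpha$, a nonzero element of the domain $R\otimes I_\alpha$.

The finitely many strata in question map to strata $\beta_g(\sigma)$ of $X_g$. So it suffices to show, for each fixed $\sigma$ and large $g$, that $b:=a|_{\beta_g(\sigma)}$ vanishes.

The Hilbert basis of $\sigma^\vee\cap N_\sigma^\vee$ embeds $Z_\sigma$ as a closed invariant subvariety of a representation $L$ of $\Gamma_\sigma$. All weights of $L$ are positive on $b_\sigma$. Let $\varepsilon\in H^\pu_{\Gamma_\sigma}(L)=I_\sigma$ be the equivariant class of $Z_\sigma$. A Gr\"obner degeneration writes $\varepsilon$ as a nonempty sum of products of weights \cite[\S8.5]{MS}. Hence $\varepsilon(b_\sigma)>0$, and $\varepsilon\ne0$.

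By \eqref{eq:local}, a neighborhood $N$ of $\beta_g(\sigma)$ in $X_g$ is the intersection of the $Z_\sigma$-bundle with a small open disc bundle $\Delta$ in the associated $L$-bundle. We use a metric in which the weight lines are orthogonal. The central cocharacter $b_\sigma$ then contracts both $N$ and $\Delta$ onto $\beta_g(\sigma)$, so $a|_N$ is the pull-back of $b$. Push the equation $a\cap[N]=0$ forward along the closed embedding $N\subset\Delta$. In $\bH^\pu(\Delta)=H^\pu(\beta_g(\sigma))$ it becomes $b\,\varepsilon=0$. For large $g$ this is an equation in $R\otimes I_\sigma$, so $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Suppose first that $\ssigma$ is finitely generated. By Lemmas~\ref{lm:prim} and~\ref{lm:inj}, the map $\pi_*:P'\to P$ is onto, and is injective on $A\cap P'$. Choose a graded complement $W$ to its kernel with $W\supset A\cap P'$. Then $\Sym^\pu W$ is a Hopf subalgebra of $C'$ containing $A$, and $\pi_*$ maps it isomorphically onto $C$. Define
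$$
\pi_*x\cdot\pi_*y:=\pi_*(xy)\qquad\text{for }x,y\in\Sym^\pu W.
$$
Property (i) is the projection formula, since $\pi^*a\in A$. Property (ii) holds because $\pi$ is an isomorphism of coarse spaces over the strata of simplicial cones. Properties (iii) and (iv) follow from Lemma~\ref{lm:prim}.

For general $\ssigma$, let $\ssigma_{\le n}$ consist of the cones all of whose summands have rank at most $n$. This is a finitely generated additive collection. We mark the objects attached to it with an index $n$. It defines an open subset of $X_g$, which is all of $X_g$ once $n\ge g$. Exchanging the two inverse limits gives $C=\varprojlim_nC_n$. The restriction $C_{n+1}\to C_n$ kills $\kappa(I_\sigma)$ if $\rank\sigma=n+1$, and preserves the other generators. It remains to choose the $W_n$ so that $W_{n+1}$ restricts into $W_n$, for then the restrictions are ring homomorphisms.

Given $W_n$, let $P''\subset P'_{n+1}$ be its preimage. It contains $A_{n+1}\cap P'_{n+1}$. We claim that $\pi_*P''=P_{n+1}$. By Lemma~\ref{lm:prim} for $\ssigma'$, the map $P'_{n+1}\to P'_n$ is onto, so $\pi_*P''$ surjects onto $P_n$. The kernel of $P_{n+1}\to P_n$ is spanned by the classes $\kappa(\varphi)$ of cones of rank $n+1$. Their lifts $\kappa'(\varphi)$ restrict to zero, and so lie in $P''$. This proves the claim, and we can choose $W_{n+1}$ inside $P''$. Properties (i)--(iv) now pass to the limit.
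\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
The direct limit is the union of the graded duals of the Hopf algebras $C_n=\Sym^\pu P_n$. In characteristic zero these duals are the polynomial algebras $\Sym^\pu(P_n^\vee)$, and the transition maps are induced by the inclusions $P_n^\vee\subset P_{n+1}^\vee$. This gives the first claim.

If all $\bH^k(X_g)$ stabilize, then $C$, and hence $V^\ssigma$, is finite-dimensional in each degree. So there are finitely many orbits of irreducible cones, and hence of all cones, in each dimension. The converse is Proposition~\ref{prop:parity}.
\end{proof}

\section{Configurations of faces and the proof of Theorem~\ref{thm:homotopy}}\label{sec:homotopy}

In this section $\ssigma$ is simplicial and additive, and coefficients are integral.

Let $Y=\PP(\CC\oplus\CC^\infty)$, with base point $*=[1:0]$. It is the Thom space of $\mathcal O(1)$ over the hyperplane $\PP(\CC^\infty)$, and the inclusion of this hyperplane is a homotopy equivalence. Let $E_\sigma$ be the contractible space of linear embeddings $U_\sigma\otimes\RR\to\RR^\infty$, on which $\Aut(\sigma)$ acts freely. We use the models
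$$
B\Gamma_\sigma=E_\sigma\times_{\Aut(\sigma)}Y^{\sigma(1)},\qquad
\Th_\sigma=(E_\sigma)_+\wedge_{\Aut(\sigma)}Y^{\wedge\sigma(1)}.
$$
Up to homotopy, the zero section is the quotient map $z_\sigma:(B\Gamma_\sigma)_+\to\Th_\sigma$. For $\sigma=0$ we have $\Th_\sigma=S^0$.

\begin{lm}\label{lm:split}
For each orbit of cones, choose $p_\sigma$ as in Proposition~\ref{prop:strata}(ii), and a right inverse $s_\sigma$ of the map $H_\pu(K\times B\Gamma_\sigma)\to\widetilde H_\pu(K_+\wedge\Th_\sigma)$ induced by $z_\sigma$. Then the maps
$$
\widetilde H_\pu(K_+\wedge\Th_\sigma)\xrightarrow{s_\sigma}H_\pu(K\times B\Gamma_\sigma)\cong H_\pu(\beta_\infty(\sigma))\to H_\pu(X_\infty)
$$
sum to an isomorphism $\bigoplus_{[\sigma]}\widetilde H_\pu(K_+\wedge\Th_\sigma)\to H_\pu(X_\infty)$.
\end{lm}
\begin{proof}
A finite set $S$ of orbits which is closed under taking faces defines open subsets $X_g^S\subset X_g$. Let $\sigma\in S$ have maximal dimension. The relative homology of $(X_\infty^S,X_\infty^{S\setminus\{\sigma\}})$ is that of the Thom space of the normal bundle of $\beta_\infty(\sigma)$. This bundle is pulled back along $\nu_\sigma$. By the Thom isomorphism, $(p_\sigma,\nu_\sigma)$ identifies the relative homology with $\widetilde H_\pu(K_+\wedge\Th_\sigma)$. The map from $H_\pu(\beta_\infty(\sigma))$ to the relative homology is induced by the zero section. So $s_\sigma$ splits the long exact sequence of the pair. Now induct on $S$ and pass to the direct limit.
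\end{proof}

\begin{prop}\label{prop:retract}
The map $\ab[\infty]\to K$ extends, up to homotopy, to a map $u:X_\infty\to K$. For every $\sigma$, the restriction of $u$ to $\beta_\infty(\sigma)$ is a valid choice of $p_\sigma$ in Proposition~\ref{prop:strata}(ii).
\end{prop}
\begin{proof}
The map of spectra $\Sigma^\infty Y_+\to\Sigma^\infty Y$ has a section. Take its smash power indexed by $\sigma(1)$, and then homotopy orbits under $\Aut(\sigma)$. This gives a section of $\Sigma^\infty z_\sigma$. A homology equivalence of spaces is an equivalence of suspension spectra. So the maps in Lemma~\ref{lm:split} can be realized by maps of spectra, where we use the $p_\sigma$ constructed in Proposition~\ref{prop:strata}. That lemma gives an equivalence
$$
\bigvee_{[\sigma]}\Sigma^\infty(K_+\wedge\Th_\sigma)\simeq\Sigma^\infty(X_\infty)_+.
$$
The summand for $\sigma=0$ is $\Sigma^\infty K_+\simeq\Sigma^\infty(\ab[\infty])_+$. The projection onto it is adjoint to a map $X_\infty\to Q(K_+)$. Since $K$ is an infinite loop space, there is a retraction $Q(K_+)\to K$. We let $u$ be the composite.

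For the second claim, move $\calT_g$ off the zero section in \eqref{eq:local} by $x\mapsto[x,(\epsilon(x),\dots,\epsilon(x))]$, where $\epsilon$ is a small positive function. This deforms $\calT_g\to X_g$ to a map into $\ab$, which on fundamental groups is the inclusion $\Sp(\Lambda_g)_U\subset\Sp(\Lambda_g)$. So on the homology of $\calT_\infty$ the map $u$ induces $H_\pu(G_U)\to H_\pu(G)$. This is an isomorphism by Lemma~\ref{lm:stab}.
\end{proof}

Put $T=\bigvee\Th_\tau$, the wedge over the orbits of irreducible cones. Let $\Conf(T)$ be the space of finite configurations of distinct points in $\RR^\infty\otimes\RR^\infty\cong\RR^\infty$ with labels in $T$, where a point is deleted if its label is the base point. Since $T$ is connected, $\Conf(T)$ is weakly equivalent to $Q(T)$ \cite{May,Seg}. Define
$$
c_\sigma:B\Gamma_\sigma\to\Conf(T),\qquad
[e,y]\mapsto\Big\{\big((e\otimes e)(b_\tau),\ [e|_{U_\tau},y|_{\tau(1)}]\big)\Big\}_\tau,
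$$
where $\tau$ runs over \emph{all} irreducible faces of $\sigma$. The positions are distinct because $e$ is injective. The value $c_\sigma[e,y]$ depends only on the face spanned by the rays with $y_\rho\ne*$, and on the restriction of $(e,y)$ to that face.

\begin{prop}\label{prop:PT}
There is a map $f:X_\infty\to\Conf(T)$ whose restriction to each $\beta_g(\sigma)$ is homotopic to $c_\sigma\circ\nu_\sigma$.
\end{prop}
\begin{proof}
Let $\calL\subset\EE^\vee$ be the sheaf of period lattices of the universal semiabelian variety over $X_g$. Its stalks are discrete in the fibers of $\EE^\vee$, and each stalk injects, with primitive image, into the nearby ones. By a \emph{local cone} on a chart we mean a cone $\sigma\in\ssigma$ together with an embedding of the constant sheaf $U_\sigma$ in $\calL$ with primitive stalks.

By \eqref{eq:local}, a small chart around a point of $\beta_g(\sigma)$ has a natural local cone $\sigma$, invariant under the isotropy group. In this chart the boundary is $\prod_{\rho\in\sigma(1)}x_\rho=0$, and the cone at a point is the face spanned by the $\rho$ for which $x_\rho$ vanishes there.

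Let $\calR$ be the \'etale space of $\calL\otimes\calL$. It is a separated orbifold, \'etale over $X_g$. Let $D\subset\calR$ consist of the pairs $(x,q_\rho)$ where $\rho$ is a ray of the cone at $x$. This is a closed smooth divisor, given by $x_\rho=0$ on the section $q_\rho$. Call a continuous function $\chi:\calR\to[0,1]$ a \emph{cutoff} if $\chi|_D=1$ and if, locally on $X_g$, its support lies in the union of the sections $q_\rho$ of one local cone.

Cutoffs exist. Choose a locally finite family of compact sets $F_i$ whose interiors cover $X_g$, each inside one of the above charts, with local cone $\sigma_i$. Consider the pairs $(x,q)$ such that $q$ is a ray generator of $\sigma_i$ for every $i$ with $x\in F_i$. They form an open neighborhood of $D$. Any $\chi$ that equals $1$ on $D$ and is supported in this neighborhood is a cutoff.

Now pass to classifying spaces, and choose fiberwise injective linear maps $e:\EE^\vee\to\RR^\infty$ over $X_g$ and $t:\mathcal O(-D)\to\CC^\infty$ over $\calR$. Let $i:\mathcal O(-D)\to\CC$ be the canonical map. Then $(i,\chi t):\mathcal O(-D)\to\CC\oplus\CC^\infty$ is fiberwise injective, so it defines a map $y:\calR\to Y$. We have $y=*$ exactly where $\chi=0$, and $y|_D$ classifies the normal bundle of $D$. Put
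$$
f_g(x):=c_\sigma\big[e_x|_{U_\sigma},\ (y(x,q_\rho))_{\rho\in\sigma(1)}\big],
$$
where $\sigma$ is a local cone whose sections contain the support of $\chi$ near $x$. By the remark before the proposition, this does not depend on the local cone. So $f_g$ is well defined and continuous.

The maps $e$ and $t$ are unique up to homotopy. Two cutoffs $\chi,\chi'$ are both joined to $\chi\chi'$ by straight lines of cutoffs. So the homotopy class of $f_g$ is independent of the choices. The sheaf $\calL$ of $X_{g+1}$ pulls back to $\calL\oplus\ZZ^2$ on $X_g$, with the same divisor $D$. Both the pull-back of a cutoff for $X_{g+1}$ and the extension by zero of a cutoff for $X_g$ are cutoffs for this larger sheaf. The same argument then gives $f_{g+1}|_{X_g}\simeq f_g$. Thus the $f_g$ extend to a map $f$ on the telescope.

Finally, over a stratum $\beta_g(\sigma)$ the set $D$ is open and closed in $\calR$. There we may deform $\chi$ linearly to the characteristic function of $D$. The formula for $f_g$ then becomes $c_\sigma\circ\nu_\sigma$.
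\end{proof}

The map $c_\sigma$ records all irreducible faces of $\sigma$, and not only its summands. The next proposition shows that the additional faces only cause a triangular change of basis.

\begin{prop}\label{prop:triangular}
The right inverses $s_\sigma$ in Lemma~\ref{lm:split} can be chosen so that the maps $(\op{id}\times c_\sigma)_*\circ s_\sigma$ sum to an isomorphism
$$
\bigoplus_{[\sigma]}\widetilde H_\pu(K_+\wedge\Th_\sigma)\longrightarrow H_\pu(K\times\Conf(T)).
$$
\end{prop}
\begin{proof}
For a pointed space $B$, let $\ZZ[B]$ be the free topological abelian group on $B$, with the base point as zero. By the Dold--Thom theorem \cite{McC}, $\pi_\pu\ZZ[B]=\widetilde H_\pu(B)$. So a pointed map $B\to\ZZ[B']$ induces a map $\widetilde H_\pu(K_+\wedge B)\to\widetilde H_\pu(K_+\wedge B')$, compatibly with sums and composition. We define our maps in this way.

For $J\subset\sigma(1)$, let $y_J$ agree with $y$ on $J$ and equal $*$ elsewhere. Put
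$$
s_\sigma[e,y]=\sum_{J\subset\sigma(1)}(-1)^{|\sigma(1)\setminus J|}\,[e,y_J]\ \in\ \ZZ[(B\Gamma_\sigma)_+].
$$
The sum vanishes if some $y_\rho=*$, so $s_\sigma$ is defined on $\Th_\sigma$. The map $z_\sigma$ kills all terms with $J\ne\sigma(1)$, so $z_\sigma s_\sigma=\op{id}$.

Filter $\Conf(T)$ by the number of points, with quotients $D_0=S^0,D_1,D_2,\dots$. Let $j:\Conf(T)_+\to\ZZ[\bigvee_nD_n]$ send a configuration to the sum of all its subconfigurations. It preserves the filtrations and is the identity on their quotients. So it induces an isomorphism on homology. This is the homological form of Snaith's splitting \cite{Sn}.

By inclusion--exclusion, $jc_\sigma s_\sigma[e,y]$ is the sum of the subconfigurations of $c_\sigma[e,y]$ indexed by those sets of irreducible faces which together contain every ray of $\sigma$. Suppose $\sigma$ has $n$ summands. By Lemma~\ref{lm:dec}, such a set has at least $n$ elements, and it has exactly $n$ only if it is the set of summands. So our map is triangular with respect to $n$. Its diagonal entries are the maps
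$$
\bigvee_{[\sigma]\text{ with }n\text{ summands}}\Th_\sigma\longrightarrow D_n
$$
which record the summands.

The space $D_n$ is a wedge indexed by the multisets of $n$ irreducible orbits. By additivity these correspond bijectively to the orbits on the left. If $\sigma$ has summands $\tau_1,\dots,\tau_n$, then by Lemma~\ref{lm:dec} the corresponding term of $D_n$ is
$$
\big(\mathcal F_n\times E_{\tau_1}\times\dots\times E_{\tau_n}\big)_+\wedge_{\Aut(\sigma)}Y^{\wedge\sigma(1)},
$$
where $\mathcal F_n$ is the space of ordered configurations of $n$ points. The diagonal entry is induced by an equivariant map $E_\sigma\to\mathcal F_n\times\prod E_{\tau_i}$ of contractible free $\Aut(\sigma)$-spaces. So it is a homology isomorphism. Finally, $K_+\wedge D_n$ has no reduced homology below degree $2n$. Thus only finitely many $n$ occur in each degree, and the triangular map is an isomorphism.
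\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
The map is $(u,f)$. Apply Lemma~\ref{lm:split} with $p_\sigma=u|_{\beta_\infty(\sigma)}$, as Proposition~\ref{prop:retract} allows, and with the $s_\sigma$ of Proposition~\ref{prop:triangular}. By Proposition~\ref{prop:PT}, the resulting isomorphism followed by $(u,f)_*$ is the isomorphism of Proposition~\ref{prop:triangular}. Hence $(u,f)_*$ is an isomorphism.

The target is simply connected. The map $\Sp(\Lambda_g)=\pi_1(\ab)\to\pi_1(X_g)$ is onto. If $\ssigma$ contains the cone of rank one, it kills the transvections, which generate $\Sp(\Lambda_g)$. Then $X_\infty$ is simply connected too, and Whitehead's theorem applies.

For the stable range, use the Thom isomorphism one stratum at a time. It shows that $H_k(X_{g+1},X_g)=0$ as soon as
$$
H_{k-2\dim\sigma}(\beta_{g+1}(\sigma),\beta_g(\sigma))=0\qquad\text{for all }\sigma\text{ with }2\dim\sigma\le k.
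$$
By Proposition~\ref{prop:strata}(i), this holds if $2k+3+\rank\sigma-4\dim\sigma\le g$ for these $\sigma$. Under our hypothesis it therefore holds for $g\ge2k+3$. Applying this to $k$ and $k+1$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

The simplest nontrivial additive collection consists of the direct sums of the cone $\sigma_1$ of rank one. It defines the standard partial compactification of \cite{GHT1}. Here $\Aut(\sigma_1)=\{\pm1\}$ acts trivially on the torus. So Theorem~\ref{thm:homotopy} gives
$$
\calA_\infty^{\op{Std}}\simeq B\Sp(\ZZ)^+\times Q(\RR\PP^\infty_+\wedge\CC\PP^\infty).
$$

\begin{proof}[Proof of Corollary~\ref{cor:matr}]
Orbits of matroidal cones correspond to isomorphism classes of simple regular matroids \cite{MV}. The cone $\sigma_M$ is generated by the tensors $v_i\otimes v_i$, where the $v_i$ form a totally unimodular realization of $M$. It is irreducible exactly when $M$ is nonempty and connected.

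It remains to check that $\sigma_M$ is basic, so that our orbifold is the usual stack. All circuits of $M$ have at least three elements. By the integral max-flow min-cut theorem for regular matroids \cite{Sey}, applied to the dual of $M$, each element $i$ is the intersection of two cocircuits. (For a coloop, take $\{i\}$ twice.) These cocircuits are the supports of integral functionals $\phi,\psi$ taking values $0,\pm1$ on the $v_j$. Then $\phi\otimes\psi$ is $\pm1$ on $v_i\otimes v_i$ and zero on the other generators. So the generators are part of a basis of the lattice of symmetric tensors. Also $\rank\sigma_M\le\dim\sigma_M$, and Theorem~\ref{thm:homotopy} applies.
\end{proof}

For the perfect cone collection no completion is needed. By Theorem~\ref{thm:algebra}, $\bH^\pu(\Perf[\infty])$ is a polynomial algebra over $R$ on the image of $\kappa$. The first generator is the class of the boundary divisor. By the enumeration in \cite[\S5]{GHT2}, the numbers of generators in codegrees $2,4,\dots,14$ are $1,1,2,3,7,16,42$. The second Voronoi collection is not small, and Theorem~\ref{thm:algebra} describes its limit homology as a completed polynomial algebra.

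\medskip
We end by showing that \eqref{eq:ses} has no integral analogue for singular stacks. Here we use the usual lattices $N_\sigma=V_\sigma\cap S(U)$ for all cones. Write $(a,b,c)$ for $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)\in S(\ZZ^2)$. The stabilizer of $q=(3,1,3)$ in $\GL(2,\ZZ)$ is $\{\pm1,\pm\iota\}$, where $\iota$ exchanges $a$ and $c$. For large $N$, let $\sigma$ be generated by $Nq\pm(1,0,-1)$ and $Nq+(0,1,0)$, and let $\tau$ be the face spanned by the first two generators.

Distinct translates of $\sigma$ meet only in $0$, and all nonzero forms in $\sigma$ are positive definite and indecomposable. Since a positive definite lattice decomposes uniquely into indecomposables, the direct sums of translates of faces of $\sigma$ form an additive collection. We have $\Aut(\tau)=\Aut(\sigma)=\{\pm1,\pm\iota\}$.

The face $\tau$ is cut out by the primitive character $\ell=6b-a-c$. So $\beta_g(\tau)\cup\beta_g(\sigma)$ is the line bundle over $\beta_g(\sigma)$ given by $\ell$, extended trivially to $\Aut(\sigma)$. Let $\delta\in H^2(\beta_g(\sigma),\ZZ)$ be the Chern class of the character $\det:\Gamma_\sigma\to\Aut(\sigma)\to\{\pm1\}$. It is nonzero for large $g$ by Proposition~\ref{prop:strata}. Since $\ell=(3b-a)+\iota(3b-a)$, the class $c_1(\ell)$ is the transfer of $c_1(3b-a)$ from the kernel of $\det$. As $\delta$ vanishes on that kernel, the projection formula gives $\delta\,c_1(\ell)=0$.

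Thus $\delta$ pushes forward to zero in the integral Borel--Moore homology of $\beta_g(\tau)\cup\beta_g(\sigma)$, and hence in that of the open union of the strata of the faces of $\sigma$. So the first map of \eqref{eq:ses} is not injective over $\ZZ$.

\end{document}
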